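\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\lesl}{\leqslant}
\newcommand{\gesl}{\geqslant}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\wg}{\widehat{g}}
\newcommand{\bX}{\overline{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
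\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the rigidity of Poincar\'e-Einstein fillings of $S^1\times S^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Chang, Yang and Zhang: for $n\gesl 3$, a non-positively curved Poincar\'e-Einstein filling of the Riemannian product $S^1\times S^{n-1}$ is the standard hyperbolic manifold $S^1\times D^n$.

The proof passes to finite covers in which the circle becomes long, and concludes with the equality case of Bishop's inequality. The volume estimate it needs, due to Li, Qing and Shi, is proved here by one integration by parts. The curvature hypothesis is used only through its topological consequences, so we also obtain that every Poincar\'e-Einstein metric on $S^1\times D^n$ with this conformal infinity is hyperbolic. This answers a question of Chang, Yang and Zhang.
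\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

A Poincar\'e-Einstein manifold is a complete Einstein manifold that resembles hyperbolic space near infinity, where it induces a conformal structure. These spaces entered conformal geometry through the work of Fefferman and Graham \cite{FG85}, and they are the bulk geometries of the AdS/CFT correspondence. One would like to know how much of the interior is determined by the boundary.

\begin{problem}
{\it Which conformal manifolds have only one Poincar\'e-Einstein filling? When there are several, what singles out one of them?}
\end{problem}

The round sphere bounds only hyperbolic space; see \cite{AD,Qing,DJ,LQS}. The situation is different for the product metrics
\begin{align}
\wg_\lambda=\lambda^2 d\vartheta^2+g_c,\qquad \lambda>0,
\end{align}
on $S^1\times S^{n-1}$, where $\vartheta\in\dR/2\pi\dZ$ and $g_c$ is the unit round metric. Each $[\wg_\lambda]$ is the conformal infinity of a hyperbolic manifold $(S^1\times D^n,g_\lambda)$, recalled in Section \ref{ss:model}. For small $\lambda$ it also bounds AdS-Schwarzschild metrics on $D^2\times S^{n-1}$ \cite{HP}. Chang, Yang and Zhang showed that a sign condition on the curvature selects the hyperbolic filling. Our purpose is to give a simple proof of their result, \cite[Theorem 1]{CYZ}.

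\begin{Thm}\label{t:main}
Let $n\gesl3$ and $\lambda>0$. Every Poincar\'e-Einstein filling $(X^{n+1},g)$ of $(S^1\times S^{n-1},[\wg_\lambda])$ with $\sec_g\lesl0$ is isometric to $(S^1\times D^n,g_\lambda)$.
\end{Thm}

The proof in \cite{CYZ} carries the symmetry of the boundary into the interior. It constructs a core geodesic from the Flat Torus Theorem, extends the boundary Killing fields, identifies their orbits, and solves the resulting singular ODE. None of these steps occurs here. We argue as follows.
\begin{enumerate}
\item Since $X$ is aspherical, it has a double cover that fills $\wg_{2\lambda}$. Hence it has covers that fill $\wg_{2^k\lambda}$ for all $k$.
\item The Yamabe constants of these boundaries approach that of $S^n$. This forces the unit balls in the covers to have almost hyperbolic volume.
\item Balls in the universal cover are at least as large, so they realize equality in Bishop's inequality.
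\end{enumerate}
The curvature assumption appears only in (1), and it can be replaced by a topological one.

\begin{Thm}\label{t:topological}
Let $n\gesl3$ and $\lambda>0$, and let $(X^{n+1},g)$ be a Poincar\'e-Einstein filling of $(S^1\times S^{n-1},[\wg_\lambda])$. If $X$ is diffeomorphic to $S^1\times D^n$, or more generally if $\pi_1(X)$ is infinite, then $(X,g)$ is isometric to $(S^1\times D^n,g_\lambda)$.
\end{Thm}

The first case answers \cite[Question 6.1]{CYZ} affirmatively.

\begin{remark}
The two facts in (2) are known. The limit of the Yamabe constants is due to Kobayashi \cite{Kobayashi} and Schoen \cite{Schoen}. The volume estimate was proved by Li, Qing and Shi \cite{LQS}, following an idea of Dutta and Javaheri \cite{DJ}. In \cite{CYZ}, Schoen's limit and a curvature pinching theorem of \cite{LQS} are used to deduce uniqueness for large $\lambda$ from Theorem \ref{t:main}. Our observation is that, after passing to covers, the limit and the volume estimate prove Theorem \ref{t:main} itself. We prove both facts in full, and no result of \cite{CYZ} or \cite{LQS} is assumed.
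\end{remark}

\begin{remark}
As in \cite{DJ,LQS}, our Yamabe test function is made from the difference between the distance to a point and the distance to a large compact set. The proof in \cite{LQS} requires a delicate study of the cut locus. The argument closest to ours is that of Mazurowski, Wang, Yao and Zhou \cite{MWYZ}. In dimension four, they avoid the cut locus by integrating over open regions and using the weak Laplacian comparison. In \cite[Part 1]{MWYZ} they first estimate geodesics near infinity to obtain a Lipschitz boundary value of the difference, and then derive a differential inequality for it. With the radial cut-off \eqref{e:F} below, neither the estimate nor the boundary inequality is needed. Coverings are combined with the argument of \cite{LQS} in \cite{Loren,MWYZ} for another purpose, namely to bound the Yamabe invariants of quotients of $S^3$.
\end{remark}

\subsection{Organization of the paper}

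Section \ref{s:prelim} fixes notation and states the standard results we use. Section \ref{s:proof} contains the proof of Theorem \ref{t:main}. In Section \ref{s:discussion} we deduce Theorem \ref{t:topological} and comment on the non-hyperbolic fillings.

\section{Preliminaries}\label{s:prelim}

Throughout the paper, $n\gesl3$ and $\omega_n$ is the volume of the unit sphere $S^n$.

\subsection{Basics on Poincar\'e-Einstein manifolds}

We use the same definition as \cite{CYZ}.

\begin{definition}
Let $X^{n+1}$ be the interior of a compact connected manifold $\bX$ with boundary $M^n$. A metric $g$ on $X$ is \emph{Poincar\'e-Einstein} if $\Ric_g=-ng$ and $\rho^2g$ extends to a smooth metric on $\bX$, where $\rho$ is a smooth defining function of $M$. If $\wg$ is conformal to $\rho^2g|_{TM}$, we call $(X,g)$ a \emph{filling} of $(M,[\wg])$, or simply of $\wg$.
\end{definition}

Such a metric is complete. The following normal form can be found in \cite[Section 2]{Graham}, and its last assertion in \cite[Theorem 7.4]{FG12}.

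\begin{lemma}\label{l:normal-form}
Let $(X,g)$ be a filling of $\wg$, and let $P$ be the Schouten tensor of $\wg$. There are a smooth defining function $x$ and an identification of a collar of $M$ with $[0,\epsilon)\times M$ in which
\begin{align}
g=x^{-2}(dx^2+g_x),\qquad g_x=\wg-x^2P+O(x^3),
\end{align}
with $g_x$ smooth up to $x=0$. If $\sec_g\equiv-1$, then $g_x=\wg-x^2P+\frac14x^4P\,\wg^{-1}P$.
\end{lemma}

Put $s=-\log x$, a smooth function on $X$. Since $\Tr_{\wg}P=R_{\wg}/(2(n-1))$, where $R_{\wg}$ is the scalar curvature, in the collar we have
\begin{align}\label{e:collar}
g=ds^2+e^{2s}g_x,\qquad
\Delta_g s=n-x\partial_x\log\sqrt{\det g_x}=n+\frac{R_{\wg}}{2(n-1)}e^{-2s}+O(e^{-3s}).
\end{align}

\subsection{The hyperbolic model}\label{ss:model}

Let $\gamma$ be the translation of $\dH^{n+1}$ by $2\pi\lambda$ along a geodesic. The quotient $X_\lambda=\dH^{n+1}/\langle\gamma\rangle$ is $S^1\times D^n$ with the metric
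\begin{align}
g_\lambda=dt^2+\lambda^2\cosh^2(t)\,d\vartheta^2+\sinh^2(t)\,g_c,
\end{align}
where $t$ is the distance to the closed geodesic. It is a filling of $\wg_\lambda$, and $x=2e^{-t}$ puts it in normal form.

\subsection{Two classical inequalities}

Write $\Vol_{-1}(B_t)$ for the volume of a ball of radius $t$ in $\dH^{n+1}$. For the first inequality, see \cite[Chapter 7]{Petersen}.

\begin{theorem}[Bishop, Gromov]\label{t:BG}
Let $(N^{n+1},g)$ be complete with $\Ric_g\gesl-ng$, let $p\in N$, and let $r=d(p,\cdot)$. There is a non-increasing function $\Theta:(0,\infty)\to[0,1]$ such that, whenever $h(r)$ is integrable,
\begin{align}\label{e:polar}
\int_N h(r)\dvol_g=\omega_n\int_0^\infty h(t)\,\Theta(t)\sinh^n(t)\,dt.
\end{align}
If $\Vol_g(B_1(p))\gesl\Vol_{-1}(B_1)$, then $\sec_g\equiv-1$ on $B_1(p)$.
\end{theorem}

For a compactly supported Lipschitz function $w$ on $(M^n,\wg)$, put
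\begin{align}
\cE(w)=\int_M\Big(\frac{4(n-1)}{n-2}|dw|^2_{\wg}+R_{\wg}\,w^2\Big)\dvol_{\wg},\qquad
\|w\|=\|w\|_{L^{\frac{2n}{n-2}}(M,\wg)}.
\end{align}
The \emph{Yamabe constant} $\cY(\wg)$ is the infimum of $\cE(w)/\|w\|^2$ over all such $w\neq0$. It is a conformal invariant. The infinite cylinder is conformal to $\dR^n\setminus\{0\}$, so the sharp Sobolev inequality \cite{Aubin,Talenti} takes the following form.

\begin{theorem}[Aubin, Talenti]\label{t:Sobolev}
Let $\cY_0=n(n-1)\omega_n^{2/n}$. Every compactly supported Lipschitz function $w$ on the Riemannian product $\dR\times S^{n-1}$ satisfies $\cE(w)\gesl\cY_0\|w\|^2$.
\end{theorem}

\section{Poincar\'e-Einstein Manifolds with Long Covers}\label{s:proof}

In this section we prove Theorem \ref{t:main} through a statement that does not mention the sectional curvature.

\begin{theorem}\label{t:general}
Let $(X,g)$ be a filling of $\wg_\lambda$. Suppose that there are Riemannian coverings $X_k\to X$ such that $X_k$ is a filling of $\wg_{\lambda_k}$ and $\lambda_k\to\infty$. Then $(X,g)$ is isometric to $(S^1\times D^n,g_\lambda)$.
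\end{theorem}

Section \ref{ss:double} constructs the covers. Sections \ref{ss:Yamabe} and \ref{ss:volume} bound the volume of their balls from below, and Section \ref{ss:rigidity} completes the proof.

\subsection{Doubling the circle}\label{ss:double}

\begin{lemma}\label{l:double}
If $(X,g)$ is a filling of $\wg_\lambda$ and $\pi_{n-1}(X)=0$, then $X$ has a Riemannian double cover $X'$ that is a filling of $\wg_{2\lambda}$. Moreover, $\pi_{n-1}(X')=0$.
\end{lemma}

\begin{proof}
Let $M=S^1\times S^{n-1}$, and take coefficients in $\dZ_2$. The group $H_{n-1}(M)$ is generated by the sphere factor, which is null-homotopic in $\bX$. By exactness, the boundary map $H_n(\bX,M)\to H_{n-1}(M)$ is onto. Poincar\'e-Lefschetz duality identifies this map with the restriction $H^1(\bX)\to H^1(M)$. Thus some homomorphism $\pi_1(\bX)\to\dZ_2$ is non-trivial on the circle factor.

The corresponding double cover of $\bX$ restricts over $M$ to the connected double cover $(\vartheta,y)\mapsto(2\vartheta,y)$, which pulls $\wg_\lambda$ back to $\wg_{2\lambda}$. Pulling back $g$ and a defining function gives the required filling. Finally, coverings preserve $\pi_{n-1}$ because $n-1\gesl2$.
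\end{proof}

\subsection{The Yamabe constant of a long cylinder}\label{ss:Yamabe}

The next bound comes from the usual localization by a quadratic partition of unity; compare \cite{Kobayashi,Schoen}.

\begin{lemma}\label{l:Yamabe}
For all $\lambda>0$, we have $\cY_0\lesl\big(1+(n-2)^{-2}\lambda^{-2}\big)\,\cY(\wg_\lambda)$.
\end{lemma}

\begin{proof}
The functions $\chi_1=|\sin(\vartheta/2)|$ and $\chi_2=|\cos(\vartheta/2)|$ satisfy $\chi_1^2+\chi_2^2=1$ and, almost everywhere, $|d\chi_1|^2+|d\chi_2|^2=1/(4\lambda^2)$. Let $w$ be Lipschitz on $S^1\times S^{n-1}$. Each $\chi_iw$ vanishes on a sphere $\{\vartheta=\mathrm{const}\}$. Cutting along that sphere and extending by zero, we may regard it as a function on $\dR\times S^{n-1}$. The triangle inequality in $L^{n/(n-2)}$ and Theorem \ref{t:Sobolev} give
\begin{align*}
\cY_0\|w\|^2\lesl\cY_0\sum_{i=1}^2\|\chi_iw\|^2\lesl\sum_{i=1}^2\cE(\chi_iw)
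=\cE(w)+\frac{n-1}{(n-2)\lambda^2}\int w^2.
\end{align*}
Since $R_{\wg_\lambda}=(n-1)(n-2)$, the last term is at most $(n-2)^{-2}\lambda^{-2}\cE(w)$.
\end{proof}

\subsection{Volume comparison}\label{ss:volume}

We now prove the estimate of Li, Qing and Shi \cite{LQS}.

\begin{proposition}\label{p:volume}
Let $(X,g)$ be a filling of $(M,[\wg])$ with $R_{\wg}>0$. Then, for all $p\in X$ and $t>0$,
\begin{align}
\Vol_g(B_t(p))\gesl\big(\cY(\wg)/\cY_0\big)^{\frac n2}\Vol_{-1}(B_t).
\end{align}
\end{proposition}

\begin{proof}
Let $r$ and $\Theta$ be as in Theorem \ref{t:BG}, and let $\Theta_\infty=\lim_{t\to\infty}\Theta(t)$. Since $\Theta\gesl\Theta_\infty$, it suffices to show that $\cY(\wg)\lesl\cY_0\Theta_\infty^{2/n}$. We write $B_T=B_T(p)$. Integrals over subsets of $X$ are taken with respect to $\dvol_g$, and constants in $O(\cdot)$ do not depend on $T$.

Choose $s_0$ so large that $\cC=\{s>s_0\}\cong(s_0,\infty)\times M$ lies in the collar and $p$ lies in the interior of the compact set $K=X\setminus\cC$. Put
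\begin{align*}
\psi=r-s.
\end{align*}
On $\cC$ the function $s-s_0$ is the distance to $K$, so $s-s_0\lesl r\lesl s-s_0+\max_Kr$ there. Hence $a=\sup_X|\psi|$ is finite, and
\begin{align}\label{e:sandwich}
\{s<T-a\}\subset B_T\subset\{s<T+a\}.
\end{align}

\smallskip
\noindent{\bf Step 1: volume growth.}
The $s$-lines in $\cC$ have unit speed and $r$ is $1$-Lipschitz, so $\psi$ is non-increasing along them. Therefore
\begin{align*}
m(s)=\int_Me^{-n\psi(s,\cdot)}\dvol_{\wg}
\end{align*}
increases to a limit $m_\infty\in(0,\infty)$. By \eqref{e:collar}, $e^{-nr}\dvol_g=(1+O(e^{-s}))e^{-n\psi}\,ds\dvol_{\wg}$ on $\cC$. Evaluating one limit first by \eqref{e:sandwich} and then by \eqref{e:polar}, we find
\begin{align}\label{e:growth}
m_\infty=\lim_{T\to\infty}\frac1T\int_{B_T}e^{-nr}=2^{-n}\omega_n\Theta_\infty.
\end{align}

\smallskip
\noindent{\bf Step 2: integration by parts.}
Let
\begin{align}\label{e:F}
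F(t)=\max\big\{e^{-(n-2)t}-e^{-(n-2)T},\,0\big\}.
\end{align}
The function $F\sinh^n$ is non-negative and vanishes at $0$ and $T$, while $\Theta$ is non-increasing. So \eqref{e:polar} gives
\begin{align*}
\int_{B_T}\big(F'(r)+nF(r)\coth r\big)=\omega_n\int_0^T(F\sinh^n)'\,\Theta\,dt\gesl0.
\end{align*}
The vector field $F(r)\nabla s$ is Lipschitz with compact support, so
\begin{align*}
\int_{B_T}\big(F'(r)\langle\nabla r,\nabla s\rangle+F(r)\Delta_g s\big)=0.
\end{align*}
Subtracting, we obtain
\begin{align}\label{e:parts}
(n-2)\int_{B_T}e^{-(n-2)r}\big(1-\langle\nabla r,\nabla s\rangle\big)\lesl\int_{B_T}F(r)\,\big(n\coth r-\Delta_g s\big).
\end{align}
The set $K$ contributes $O(1)$ to each side. On $\cC$ we have $|\nabla r|=|\nabla s|=1$ almost everywhere, and \eqref{e:collar} holds. Thus
\begin{align*}
1-\langle\nabla r,\nabla s\rangle=\frac12|\nabla\psi|^2,\qquad
n\coth r-\Delta_g s=2ne^{-2r}-\frac{R_{\wg}}{2(n-1)}e^{-2s}+O(e^{-3s}).
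\end{align*}
On the right side of \eqref{e:parts}, we discard the term $O(e^{-3s})$ and replace $F(r)$ by $e^{-(n-2)r}$. Since $\psi$ is bounded and the slices have volume $O(e^{ns})$, the two errors are at most constant multiples of
\begin{align*}
\int_{s_0}^\infty e^{-s}\,ds\qquad\text{and}\qquad e^{-(n-2)T}\int_{s_0}^{T+a}e^{(n-2)s}\,ds.
\end{align*}
Both are $O(1)$. After multiplication by $2(n-1)$, inequality \eqref{e:parts} becomes
\begin{align}\label{e:key}
\int_{B_T\cap\,\cC}e^{-(n-2)r}\Big((n-1)(n-2)|\nabla\psi|^2+R_{\wg}\,e^{-2s}\Big)\lesl4n(n-1)\int_{B_T}e^{-nr}+O(1).
\end{align}

\smallskip
\noindent{\bf Step 3: the Yamabe inequality on slices.}
The Lipschitz function $w_s=e^{-\frac{n-2}2\psi(s,\cdot)}$ on $M$ satisfies $\|w_s\|^2=m(s)^{\frac{n-2}n}$ and
\begin{align*}
\cE(w_s)=\int_Me^{-(n-2)\psi}\Big((n-1)(n-2)|d_M\psi|^2_{\wg}+R_{\wg}\Big)\dvol_{\wg},
\end{align*}
where $d_M$ is the differential along $M$. By \eqref{e:collar},
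\begin{align*}
|\nabla\psi|^2\gesl e^{-2s}|d_M\psi|^2_{g_x},\qquad
e^{-(n-2)r}e^{-2s}\dvol_g=e^{-(n-2)\psi}\,ds\dvol_{g_x}.
\end{align*}
Both terms on the left of \eqref{e:key} are non-negative, and $g_x\to\wg$ uniformly. So, by \eqref{e:sandwich} and Fubini's theorem, there is a continuous function $c(s)>0$, independent of $T$ and tending to $1$, such that the left side of \eqref{e:key} is at least
\begin{align*}
\int_{s_0}^{T-a}c(s)\,\cE(w_s)\,ds\gesl\cY(\wg)\int_{s_0}^{T-a}c(s)\,m(s)^{\frac{n-2}n}\,ds.
\end{align*}
Divide \eqref{e:key} by $T$ and let $T\to\infty$. By \eqref{e:growth}, we get $\cY(\wg)\,m_\infty^{(n-2)/n}\lesl4n(n-1)m_\infty$, and hence
\[
\cY(\wg)\lesl4n(n-1)\,m_\infty^{2/n}=\cY_0\,\Theta_\infty^{2/n}.\qedhere
\]
\end{proof}

\subsection{Hyperbolic rigidity}\label{ss:rigidity}

\begin{proof}[Proof of Theorem \ref{t:general}]
Let $\tilde p$ be any point of the universal cover $\widetilde X$, and let $p_k$ be its image under a Riemannian covering $\widetilde X\to X_k$. This covering maps $B_1(\tilde p)$ onto $B_1(p_k)$. By Proposition \ref{p:volume} and Lemma \ref{l:Yamabe},
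\begin{align*}
\Vol(B_1(\tilde p))\gesl\Vol(B_1(p_k))\gesl\big(1+(n-2)^{-2}\lambda_k^{-2}\big)^{-\frac n2}\Vol_{-1}(B_1).
\end{align*}
Letting $k\to\infty$ and applying Theorem \ref{t:BG}, we conclude that $\sec_g\equiv-1$. Thus $\widetilde X=\dH^{n+1}$.

It remains to identify the quotient. By the last assertion of Lemma \ref{l:normal-form}, for small $\epsilon$ there is an isometry $\iota:U_\lambda\to U$ between the collars $\{0<x<\epsilon\}$ of $X_\lambda$ and $X$. The preimage $V\subset\dH^{n+1}$ of $U_\lambda$ is the complement of a closed tube around the axis of $\gamma$. It is diffeomorphic to $\dR^2\times S^{n-1}$, hence simply connected. The composition $V\to U_\lambda\to X$ therefore lifts to a local isometry $V\to\widetilde X=\dH^{n+1}$, which is the restriction of a global isometry.

It follows that $V\to X$ extends to a Riemannian covering $\Phi:\dH^{n+1}\to X$. The local isometries $\Phi$ and $\Phi\circ\gamma$ agree on $V$, hence everywhere. So $\Phi$ descends to a Riemannian covering $X_\lambda\to X$ that extends $\iota$. The compact set $X_\lambda\setminus U_\lambda$ has compact image, which cannot contain $U$. A point of $U$ outside this image has exactly one preimage, so the covering is an isometry.
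\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the Cartan-Hadamard theorem, $\pi_{n-1}(X)=0$. Applying Lemma \ref{l:double} repeatedly gives Riemannian coverings $X_k\to X$ such that $X_k$ is a filling of $\wg_{2^k\lambda}$. Now apply Theorem \ref{t:general}.
\end{proof}

\section{Discussions and Questions}\label{s:discussion}

\subsection{Rigidity under topological assumptions}

The proof of Theorem \ref{t:main} used only that $\pi_{n-1}(X)=0$. It therefore applies unchanged when $X$ is diffeomorphic to $S^1\times D^n$. For the general case of Theorem \ref{t:topological}, we quote one further result, due to Witten and Yau \cite{WY}; see also \cite{CG}. It states that if $(X,g)$ is a filling of a metric of positive scalar curvature on $M$, then $\pi_1(M)\to\pi_1(\bX)$ is onto.

\begin{proof}[Proof of Theorem \ref{t:topological}]
A surjection from $\pi_1(M)\cong\dZ$ onto an infinite group is an isomorphism. The cover of $X$ corresponding to the subgroup $k\dZ$ is then a filling of $\wg_{k\lambda}$, and Theorem \ref{t:general} applies.
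\end{proof}

\subsection{Non-hyperbolic fillings}

By Theorem \ref{t:topological} and the result of Witten and Yau, every non-hyperbolic filling of $\wg_\lambda$ has finite cyclic fundamental group. The AdS-Schwarzschild spaces are examples. They are simply connected, since the circle rather than the sphere bounds in $D^2\times S^{n-1}$, and so there is nothing to unwrap. Our argument does not decide whether a non-trivial finite group can occur.

\begin{question}
Is every non-hyperbolic Poincar\'e-Einstein filling of $(S^1\times S^{n-1},[\wg_\lambda])$ simply connected?
\end{question}

\end{document}
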